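\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tM}{\widetilde{M}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Continuation and blow-up for compressible mixtures]{Bounded strong solutions for multicomponent compressible fluids: Continuation for two species and blow-up for three or more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lifespan of strong solutions to class-one models of isothermal compressible mixtures of $N$ species, with general free energy and general Onsager matrix. The known continuation criterion requires control of the gradients of the chemical potentials and of the velocity.

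We prove two results. 1. A solution can be continued if and only if the partial densities stay in a compact subset of the positive cone, the velocity satisfies Serrin's condition, and the relative chemical potentials have uniformly vanishing mean oscillation. The second condition is redundant if the viscosities satisfy $\lambda\le 23\eta$, and the third is redundant if $N=2$. 2. The third condition cannot be omitted for any $N\ge3$. For a mixture of ideal gases at rest, without forces or reactions and in an arbitrary bounded $C^2$ domain, we construct a smooth Onsager matrix and a bounded, uniformly positive solution which becomes discontinuous in finite time.
\end{abstract}

\maketitle

\section{The class-one model of an isothermal mixture}

Bothe and Druet \cite{BD} proved that the class-one model of a compressible mixture has unique strong solutions for short times. The subject of this paper is the way in which such a solution can end. We first recall the model.

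\textbf{Balance laws and closure.} The partial mass densities $\rho=(\rho_1,\dots,\rho_N)\in\R^N_+=\,]0,\infty[^N$, $N\ge2$, and the barycentric velocity $v$ satisfy
\begin{align}
\partial_t\rho_i+\divv(\rho_i v+J^i)&=r_i(\rho),\qquad i=1,\dots,N,\label{mass}\\
\partial_t(\varrho v)+\divv(\varrho v\otimes v-\mathbb S(\nabla v))+\nabla P&=\sum_{i=1}^N\rho_i\,b^i(x,t),\label{momentum}
\end{align}
where $\varrho=\sum_i\rho_i$. A free energy density $h(\rho)$ and an Onsager matrix $M(\rho)$ determine the chemical potentials, the pressure and the diffusion fluxes:
\[
\mu=\nabla_\rho h(\rho),\qquad P=\rho\cdot\mu-h(\rho),\qquad J^i=-\sum_{j=1}^N M_{ij}(\rho)(\nabla\mu_j-b^j).
\]
The viscous stress is $\mathbb S=\eta(\nabla v+\nabla v^T)+\lambda\divv v\,I$, with constants $\eta>0$ and $\lambda\ge-\frac23\eta$.

\textbf{Initial and boundary conditions.} The equations are posed in $Q_T=\Omega\times]0,T[$, with $\Omega\subset\R^3$ and $T<\infty$, together with
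\begin{equation}\label{bc}
(\rho,v)(\cdot,0)=(\rho^0,v^0),\qquad v=0\ \text{ and }\ \nu\cdot J^i=0\ \text{ on }\partial\Omega\times]0,T[.
\end{equation}

\section{Continuation and blow-up: earlier work and our results}

Since the fluxes sum to zero, the density $\varrho$ is merely transported. The parabolic variables are $v$ and the relative chemical potentials $q_k=\mu_k-\mu_N$, $k<N$. The main theorem of \cite{BD} gives a local solution and states that it extends beyond a time $T^*$ if, for some $\alpha>0$,
\begin{equation}\label{old}
\|q\|_{C^{\alpha,\frac\alpha2}(Q_{T^*})}+\|\nabla q\|_{L^p(0,T^*;L^\infty)}+\|v\|_{L^p(0,T^*;L^{zp})}+\int_0^{T^*}[\nabla v]_{C^\alpha}\,dt<\infty.
\end{equation}
Here $p>3$, and $z=\frac3{p-2}$ for $p<5$, $z>1$ for $p=5$, $z=1$ for $p>5$. Piasecki, Shibata and Zatorska \cite{PSZ1,PSZ2} developed an $L_p$--$L_q$ theory for ideal gases, including global solutions near constant states when $N=2$. Druet \cite{Dr} treated heat-conducting mixtures. We know of no criterion for this model which avoids derivatives of $q$ and $v$.

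For a single barotropic fluid more is known. A bound on the density prevents breakdown if Serrin's condition holds \cite{HLX}, or if $\lambda<7\eta$ \cite{SWZ}; in the whole space $\lambda<\frac{29}3\eta$ suffices \cite{WZ}. See \cite{FWZ} for the heat-conducting case. These proofs estimate the material derivatives of the velocity and of the pressure. For a mixture, this would require an estimate of $\partial_tq$ from a system whose principal coefficients depend on $\varrho$, and are thus only known to be bounded.

Even for pure cross-diffusion it is not evident whether bounded solutions stay regular. Entropy structure yields partial regularity \cite{BRZ}. Bothe recently proved global regularity for isobaric Maxwell--Stefan diffusion with constant frictions, for three species \cite{Bo1} and for additive frictions \cite{Bo2}. Singularities of general parabolic systems were found by Star\'a and John \cite{SJ} and by Mooney \cite{Mo1,Mo2}. Their coefficients are anisotropic in space, whereas an Onsager matrix acts in the same way on each spatial derivative.

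\subsection{Main results}

Let $1^N=(1,\dots,1)$ and $\tilde b^k=b^k-b^N$. We work under the hypotheses of \cite[Theorem 2.1]{BD}:
\begin{enumerate}[(a)]
\item $p>3$, and $\Omega$ is a bounded domain of class $C^2$;
\item $M\in C^2(\R^N_+)$ is symmetric and positive semi-definite, with kernel $\R1^N$;
\item $h\in C^3(\R^N_+)$ is a co-finite Legendre function with $D^2h>0$ (the last condition is used tacitly in \cite{BD});
\item $r\in C^1(\R^N_+)$ and $r\cdot1^N=0$;
\item $b\in L^p(Q_T)$, $\tilde b\in L^p(0,T;W^{1,p}(\Omega))$, and $\nu\cdot\tilde b=0$ on $\partial\Omega$;
\item $\varrho^0\in W^{1,p}(\Omega)$, $\inf\varrho^0>0$, and $q^0,v^0\in W^{2-2/p}_p(\Omega)$ satisfy $\partial_\nu q^0=0$, $v^0=0$ on $\partial\Omega$.
\end{enumerate}
A \emph{strong solution} on $[0,t]$ is a solution of \eqref{mass}--\eqref{bc} with $q,v\in W^{2,1}_p(Q_t)$ and with strictly positive $\varrho\in C([0,t];W^{1,p})\cap C^1([0,t];L^p)$.

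\begin{theo}\label{MAIN}
Assume (a)--(f). Let $0<T^*<T$, and let $(\rho,v)$ be a strong solution on $[0,t]$ for every $t<T^*$. It can be continued beyond $T^*$ as a strong solution if and only if the following conditions hold:
\begin{enumerate}[(A)]
\item $\rho(Q_{T^*})$ lies in a compact subset of $\R^N_+$;
\item $v\in L^\sigma(0,T^*;L^m(\Omega))$ for some $3<m\le\infty$ and $\frac2\sigma+\frac3m\le1$;
\item with $\Omega_\ell(x)=\Omega\cap B_\ell(x)$,
\[
\lim_{\ell\to0}\ \sup_{x\in\overline\Omega,\ \ell^2<t<T^*}\ \ell^{-8}\int_{t-\ell^2}^t\int_{\Omega_\ell(x)}\int_{\Omega_\ell(x)}|q(y,s)-q(y',s)|\,dy\,dy'\,ds=0.
\]
\end{enumerate}
If $\lambda\le23\eta$, condition (B) can be omitted. If $N=2$, condition (C) can be omitted.
\end{theo}

The second result shows that the restriction to $N=2$ in the last sentence is optimal.

\begin{theo}\label{BLOW}
Let $N\ge3$, $h(\rho)=\sum_i\rho_i\ln\rho_i$, $b=0$ and $r=0$. There is $M\in C^\infty(\R^N_+)$ satisfying (b) with the following property. For all $p$ and $\Omega$ as in (a) and every $x_0\in\Omega$, there are data satisfying (f) and a time $T^*<\infty$ such that the strong solution exists on $[0,T^*[$,
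\[
v\equiv0,\qquad \varrho\equiv N,\qquad \tfrac12\le\rho_i\le\tfrac32,\qquad |\nabla\rho|\le C\,(|x-x_0|^2+T^*-t)^{-\frac12},
\]
and $\rho(x_0,t)$ has no limit as $t\nearrow T^*$. If $\partial\Omega$ is smooth, the data can be taken in $C^\infty(\overline\Omega)$.
\end{theo}

\begin{coro}
Let $\lambda\le23\eta$. Condition (A) alone guarantees continuation, for all models and data satisfying (a)--(f), if and only if $N=2$.
\end{coro}

\begin{rem}
\begin{itemize}
\item Condition (C) holds if $q$ is uniformly continuous. By Poincar\'e's inequality it also holds if $\nabla q\in L^\sigma(0,T^*;L^m)$ with $\frac2\sigma+\frac3m\le1$ and $\sigma<\infty$. This range is sharp: in Theorem \ref{BLOW}, $\nabla q\in L^\sigma(0,T^*;L^m)$ whenever $\frac2\sigma+\frac3m>1$.
\item We do not know whether (B) can be omitted when $\lambda>23\eta$. Vacuum is excluded throughout.
\item The matrix in Theorem \ref{BLOW} is constructed for the purpose. The theorem does not decide the Maxwell--Stefan problem with constant frictions. It shows that results such as \cite{Bo1,Bo2} cannot follow from thermodynamic consistency alone.
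\end{itemize}
\end{rem}

\subsection{Organisation of the paper}

Sections \ref{reform} and \ref{tech} contain the reformulated equations and the standard tools. In Section \ref{velocity} we estimate the velocity by freezing the density in time but not in space. Section \ref{potentials} bounds the H\"older norm of $q$ linearly by that of $\varrho$. A logarithmic Gronwall argument, as in \cite{SWZ}, then proves Theorem \ref{MAIN} in Section \ref{proofmain}. Section \ref{profile} gives an explicit singular solution in the whole space, and Section \ref{fixed} transfers it to bounded domains.

\section{Reformulation of the equations}\label{reform}

By \cite[Sections 3 and 4]{BD}, the map $\rho\mapsto(\varrho,q)$ is a $C^2$ diffeomorphism of $\R^N_+$ onto $\R_+\times\R^{N-1}$. Put $R=(\rho_1,\dots,\rho_{N-1})$, $\tM=(M_{kl})_{k,l<N}$ and $\tilde r=(r_k)_{k<N}$, regarded as functions of $(\varrho,q)$. The matrices $R_q=\partial_qR$ and $\tM$ are symmetric and positive definite, and the system reads
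\begin{align}
\partial_tR+\divv\big(R\otimes v-\tM(\nabla q-\tilde b)\big)&=\tilde r,\label{eqq}\\
\partial_t\varrho+\divv(\varrho v)&=0,\label{eqrho}\\
\partial_t(\varrho v)+\divv(\varrho v\otimes v)-Lv+\nabla P&=f,\label{eqv}
\end{align}
with $\partial_\nu q=0$ and $v=0$ on $\partial\Omega$. Here $f=\sum_i\rho_ib^i$, $L=\eta\Delta+\kappa\nabla\divv$ and $\kappa=\eta+\lambda>0$.

In Sections \ref{velocity}--\ref{proofmain} we consider a solution as in Theorem \ref{MAIN} which satisfies (A). Then $\varrho^{\pm1}$, $q$, $P$, $R_q^{\pm1}$ and $\tM^{\pm1}$ are bounded, and $f\in L^p(Q_{T^*})$. Constants may depend on the data and on the bounds in (A)--(C), but not on $t<T^*$. We write $|\cdot|_m$ for the norm of $L^m(\Omega)$ and put $a(\nabla u)=\eta|\nabla u|^2+\kappa(\divv u)^2$. We fix
\[
0<\alpha<\min\{\tfrac13,\,1-\tfrac3p\}
\]
and let $[\cdot]_{\alpha,t}$ be the $\alpha$-H\"older seminorm on $\overline{Q_t}$ for the distance $|x-x'|+|s-s'|^{1/2}$. By Sobolev embedding, the non-decreasing function
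\[
Z(t)=e+[\varrho]_{\alpha,t}+[q]_{\alpha,t}
\]
is finite for $t<T^*$.

\section{Technical tools}\label{tech}

Besides \eqref{old}, the Sobolev and Gagliardo--Nirenberg inequalities and the De Giorgi--Nash theorem, we use the following known facts.
\begin{enumerate}[(T1)]
\item If $u\in H^2\cap H^1_0$ and $Lu\in L^m$, $2\le m<\infty$, then $\|u\|_{W^{2,m}}\le C|Lu|_m$ \cite{ADN}.
\item Consider $\varrho\,\partial_t-L$ with Dirichlet conditions, or $\partial_t-B\Delta$ with Neumann conditions, where $B$ is a product of two symmetric positive definite matrices. Let $\varrho>0$ and these matrices be H\"older continuous on the closed cylinder. Then the solution exists, and its $W^{2,1}_p(Q_t)$ norm is bounded by the $L^p$ norm of the right-hand side and the $W^{2-2/p}_p$ norm of the compatible initial value, uniformly for bounded $t$. Bounded lower-order coefficients are allowed. The local version of the estimate contains in addition the $L^2$ norm of the solution on a larger cylinder \cite{DHP,LSU}.
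\item If $u$ is a weak solution of $\partial_tu=\divv(c\nabla u+G)+g$ on $\Omega\times]t_0,t[$ with zero total flux on $\partial\Omega$, then
\[
\|\nabla u\|_{L^p}\le C\big(\|G\|_{L^p}+(t-t_0)^{1/2}\|g\|_{L^p}+\|u(t_0)\|_{W^{1,p}}\big),
\]
uniformly for constants $c$ in compact subsets of $\R_+$ and bounded $t-t_0$. This is maximal regularity for the Neumann Laplacian in the dual of $W^{1,p'}$; see \cite{Am}.
\item If $y,k\ge0$ are locally integrable, $\beta<1$ and $y(t)\le k(t)+C\int_0^t(t-s)^{-\beta}y(s)\,ds$, then $y(t)\le k(t)+C'\int_0^t(t-s)^{-\beta}k(s)\,ds$ on bounded intervals \cite[Lemma 7.1.1]{He}.
\item Along the trajectories of $v$ we have $\frac d{dt}\ln\varrho=-\divv v$. If $\nabla v\in L^1(0,T^*;L^\infty)$, then $|\nabla\varrho(t)|_p\le C(1+\int_0^t\|v\|_{W^{2,p}}\,ds)$ \cite[Proposition 7.7]{BD}.
\end{enumerate}

\section{Estimates for the velocity}\label{velocity}

\subsection{Integrability of the velocity}

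The first lemma refines the computation of \cite{SWZ} by adding a null Lagrangian, a device used for the Lam\'e system in \cite{DLP}.

\begin{lemma}\label{visc}
If $\lambda\le23\eta$, then (A) implies (B).
\end{lemma}
\begin{proof}
Put $\vartheta=\min\{\kappa,\frac{12}{13}\eta\}$, $\eta'=\eta+\vartheta$ and $\kappa'=\kappa-\vartheta$. Since $\kappa\le24\eta$, we have $0\le\kappa'\le12\eta'$. Let $w=|v|^{m-2}v$. As $v$ and $w$ vanish on $\partial\Omega$,
\[
-\int_\Omega Lv\cdot w=\int_\Omega\eta\nabla v:\nabla w+\vartheta\nabla v^T:\nabla w+\kappa'\divv v\divv w .
\]
At a given point choose coordinates with $v=|v|e_1$, and set $\xi_{ij}=\partial_jv_i$. The integrand is $|v|^{m-2}\mathcal Q_m(\xi)$, where the quadratic form $\mathcal Q_m$ depends continuously on $m$. With $c=\xi_{22}+\xi_{33}$,
\begin{align*}
\mathcal Q_3={}&\sum_{j=2,3}\big(2\eta\xi_{1j}^2+3\vartheta\xi_{1j}\xi_{j1}+\eta\xi_{j1}^2\big)+\eta(\xi_{23}^2+\xi_{32}^2)+2\vartheta\xi_{23}\xi_{32}\\
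&+\tfrac{\eta'}2(\xi_{22}-\xi_{33})^2+2(\eta'+\kappa')\xi_{11}^2+3\kappa'\xi_{11}c+(\tfrac{\eta'}2+\kappa')c^2 .
\end{align*}
This form is positive definite, because $9\vartheta^2<8\eta^2$ and $\kappa'^2<12\eta'\kappa'+4\eta'^2$. Hence so is $\mathcal Q_m$ for some $m\in\,]3,p]$. We test \eqref{eqv} with $w$ and absorb the pressure term by Young's inequality, which gives
\[
\frac d{dt}\int_\Omega\varrho|v|^m\le C\,|v|_m^{m-2}+C\,|f|_m|v|_m^{m-1}.
\]
Thus $v\in L^\infty(0,T^*;L^m)$.
\end{proof}

\begin{lemma}\label{Lfive}
Conditions (A) and (B) imply $v\in L^\infty(0,T^*;L^5)$.
\end{lemma}
\begin{proof}
Let $u$ solve the Dirichlet problem for $\varrho(\partial_tu+v\cdot\nabla u)=Lu$ on $[s,t]\subset[0,T^*[$. By \eqref{eqrho}, $\frac12\frac d{dt}\int\varrho|u|^2+\int a(\nabla u)=0$. Moreover,
\[
|v\cdot\nabla u|_2\le C|v|_m|\nabla u|_2^{1-\frac3m}\|u\|_{H^2}^{\frac3m},\qquad \|u\|_{H^2}\le C(|\partial_tu|_2+|v\cdot\nabla u|_2).
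\]
Testing with $\partial_tu$ therefore gives $\frac d{dt}\int a(\nabla u)\le C|v|_m^{2m/(m-3)}\int a(\nabla u)$. The coefficient is integrable by (B). Combining the two estimates and interpolating between $L^2$ and $L^6$, we obtain
\[
|u(t)|_2+(t-s)^{\frac12}|\nabla u(t)|_2+(t-s)^{\frac9{20}}|u(t)|_5\le C|u(s)|_2 .
\]
The same bounds, with time reversed, hold for the Dirichlet problem $-\varrho(\partial_t\phi+v\cdot\nabla\phi)=L\phi$. Since $\int\varrho\,u\cdot\phi$ is constant in time, duality gives $|\phi(s)|_2\le C(t-s)^{-9/20}|\phi(t)|_{5/4}$. Splitting $[s,t]$ at its midpoint, we also get $|\nabla\phi(s)|_2\le C(t-s)^{-19/20}|\phi(t)|_{5/4}$. Now \eqref{eqv} yields
\[
\int_\Omega(\varrho v\cdot\phi)(t)=\int_\Omega\varrho^0v^0\cdot\phi(0)+\int_{Q_t}(P\divv\phi+f\cdot\phi).
\]
For $t\ge T^*/2$ the right-hand side is at most $C|\phi(t)|_{5/4}$, and $\phi(t)$ is arbitrary. On $[0,T^*/2]$ the velocity is bounded.
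\end{proof}

\subsection{The Lam\'e semigroup with a measurable density}

Let $\bar\varrho=\bar\varrho(x)$ be measurable and lie between two positive constants. The operator $-\bar\varrho^{-1}L$ with domain $H^2\cap H^1_0$ is self-adjoint and positive in $L^2(\bar\varrho\,dx)$. We define
\[
S(\tau)F=e^{\tau\bar\varrho^{-1}L}(F/\bar\varrho),
\]
which is symmetric in $L^2(dx)$. The next lemma uses the exponential weights of Davies. Related bounds in the whole space are due to Xu \cite{Xu}.

\begin{lemma}\label{semi}
Let $k\in\{0,1\}$, $0\le\gamma\le\frac32$, $2\le m\le\infty$ and $0<\tau\le T$. For $F\in L^2$ and $G\in H^1$, the derivatives $S^{(k)}=\partial_\tau^kS$ satisfy
\begin{align}
\|S^{(k)}(\tau)F\|_{C^\gamma}&\le C\tau^{-k-\frac\gamma2-\frac3{2m}}|F|_m,\label{S1}\\
\|S^{(k)}(\tau)\divv G\|_{C^\gamma}&\le C\tau^{-k-\frac{1+\gamma}2-\frac3{2m}}|G|_m,\label{S2}\\
\|S^{(k)}(\tau)\divv G\|_{C^\gamma}&\le C\tau^{-k-\frac{1+\gamma-\alpha}2}\|G\|_{C^\alpha}.\label{S3}
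\end{align}
The constant depends on $\bar\varrho$ only through its upper and lower bounds.
\end{lemma}
\begin{proof}
Fix $x_0\in\Omega$ and let $w=\exp(-\sqrt{1+|x-x_0|^2/\tau})$, so that $|\nabla^jw|\le C\tau^{-j/2}w$ for $j=1,2$. The function $u(s)=S(s)F$ solves $\bar\varrho\,\partial_su=Lu$. For $W=w$ or $W=1/w$, we test with $W^2u$ and $W^2\partial_su$ and find
\begin{align*}
\frac d{ds}\int\bar\varrho W^2|u|^2+c\int W^2|\nabla u|^2&\le\frac C\tau\int W^2|u|^2,\\
\frac d{ds}\int W^2a(\nabla u)+c\int W^2|\partial_su|^2&\le\frac C\tau\int W^2|\nabla u|^2 .
\end{align*}
All time derivatives of $u$ solve the same problem. Using the two inequalities alternately on successive subintervals of $]0,\tau/2[$, we get for every $j\ge0$
\begin{equation}\label{gaffney}
|W\partial_s^ju(s)|_2+\tau^{\frac12}|W\nabla\partial_s^ju(s)|_2\le C_j\tau^{-j}|WF|_2,\qquad \tfrac\tau2\le s\le\tau .
\end{equation}
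Fix $s\in[\tau/2,\tau]$, and put $g=w\,\partial_s^ku(s)$ and $K=\tau^{-k}|wF|_2$. Then
\[
|Lg|\le Cw\big(|\partial_s^{k+1}u|+\tau^{-\frac12}|\nabla\partial_s^ku|+\tau^{-1}|\partial_s^ku|\big).
\]
By \eqref{gaffney} and (T1), $\|g\|_{H^1}\le C\tau^{-1/2}K$ and $\|g\|_{H^2}\le C\tau^{-1}K$. The embedding $H^1\subset L^6$ and \eqref{gaffney} then give $|Lg|_6\le C\tau^{-3/2}K$. Hence $\|g\|_{W^{2,6}}\le C\tau^{-3/2}K$ and $|g|_6\le C\tau^{-1/2}K$, and interpolation yields $\|g\|_{C^\gamma}\le C\tau^{-3/4-\gamma/2}K$.

Now $|wF|_2\le C\tau^{\frac34-\frac3{2m}}|F|_m$, and $w\ge e^{-2}$ on $B_{\sqrt\tau}(x_0)$. Since $x_0$ is arbitrary, \eqref{S1} follows; H\"older quotients at distances larger than $\sqrt\tau$ are controlled by the cases $\gamma=0,1$.

By duality, \eqref{gaffney} for $W=1/w$ gives $|wS(\tau/2)\divv G|_2\le C\tau^{-1/2}|wG|_2$. The preceding argument, with $s=\tau/2$ and $F=\bar\varrho S(\tau/2)\divv G$, proves \eqref{S2}. For \eqref{S3}, extend $G$ to $\R^3$ and let $G_\ell$ be its mollification at scale $\ell=\sqrt\tau$. Apply \eqref{S1} to $\divv G_\ell$ and \eqref{S2} to $G-G_\ell$, with $m=\infty$.
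\end{proof}

\subsection{A logarithmic estimate of the velocity gradient}

\begin{prop}\label{vprop}
Assume (A) and (B). Then $v\in L^\infty(0,T^*;C^{1/3})$, and there is $k\in L^1(0,T^*)$ such that, for almost all $t<T^*$,
\[
|\nabla v(t)|_\infty\le k(t)+C\ln Z(t),\qquad [\nabla v(t)]_{C^\alpha}\le k(t)+CZ(t).
\]
\end{prop}
\begin{proof}
Fix $t<T^*$ and define $S$ with $\bar\varrho=\varrho(\cdot,t)$. For $s<t$ write $\tau=t-s$ and
\[
E(s)=(\varrho(t)-\varrho(s))v(s),\qquad j(s)=\int_s^t\varrho v\,ds',\qquad G=\varrho v\otimes v+PI .
\]
By \eqref{eqrho}, $\varrho(t)-\varrho(s)=-\divv j(s)$. Equation \eqref{eqv} reads $\bar\varrho\,\partial_sv-Lv=\partial_sE-\divv G+f$, where $E\in H^1(0,t;L^2)$ and $E(t)=0$. Duhamel's formula and an integration by parts in $s$ give
\begin{equation}\label{mild}
v(t)=S(t)(\varrho^0v^0)+\int_0^t\big\{S(\tau)(f-\divv G)(s)+S'(\tau)E(s)\big\}\,ds .
\end{equation}

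\emph{Step 1.} Let $y(s)=\|v(s)\|_{C^{1/3}}$. This function is bounded on compact subsets of $[0,T^*[$, because $2-\frac5p>\frac13$. Extend $v(s)$ by zero, and let $v_\ell$ be its mollification at scale $\ell=\tau^{7/10}$. Then
\[
E=(\varrho(t)-\varrho(s))(v-v_\ell)+(j\cdot\nabla)v_\ell-\divv(v_\ell\otimes j).
\]
Lemma \ref{Lfive} gives $|j|_5\le C\tau$. We estimate the three terms by Lemma \ref{semi} with $m=\infty$, $5$ and $5$:
\[
\|S'(\tau)E\|_{C^{1/3}}\le C\big(\tau^{-\frac76}\ell^{\frac13}+\tau^{-\frac{22}{15}}\,\tau\,\ell^{-\frac23}+\tau^{-\frac{59}{30}}\,\tau\big)y(s)\le C\tau^{-\frac{29}{30}}y(s).
\]
Since $|\varrho v\otimes v|_5\le Cy$, we also have $\|S(\tau)\divv G\|_{C^{1/3}}\le C\tau^{-29/30}(1+y(s))$. The force contributes $C\int_0^t\tau^{-\frac16-\frac3{2p}}|f(s)|_p\,ds$, which is bounded because $p>3$. Thus
\[
y(t)\le Ct^{-\frac16}+C\int_0^t(t-s)^{-\frac{29}{30}}y(s)\,ds,
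\]
and $y$ is bounded on $[0,T^*[$ by (T4).

\emph{Step 2.} Now write $E=(j\cdot\nabla)v-\tau\divv G_1$ with $G_1=v\otimes j/\tau$. By Step 1, $G(s)$ and $G_1(s)$ are bounded by $C$ in $L^\infty$ and by $CZ$ in $C^\alpha$, where $Z=Z(t)$. Put $\Xi(\tau)=S(\tau)\divv G+\tau S'(\tau)\divv G_1$. By \eqref{S2} and \eqref{S3},
\[
|\nabla\Xi|_\infty\le C\min\{\tau^{-1},Z\tau^{\frac\alpha2-1}\},\qquad [\nabla\Xi]_{C^{1/2}}\le CZ\tau^{\frac\alpha2-\frac54}.
\]
Splitting the integral at $\tau=Z^{-2/\alpha}$ gives $\int_0^t|\nabla\Xi|_\infty\,d\tau\le C\ln Z$. Splitting it at $\tau=|x-x'|^2$ gives
\[
\int_0^t|\nabla\Xi(\tau,x)-\nabla\Xi(\tau,x')|\,d\tau\le CZ|x-x'|^\alpha .
\]
Next, $|j|_\infty\le C\tau$, so that $\|S'(\tau)(j\cdot\nabla)v\|_{C^\gamma}\le C\tau^{-\gamma/2}|\nabla v(s)|_\infty$. The $C^{1+\alpha}$ norms of the remaining terms of \eqref{mild} are bounded by
\[
k_0(t)=Ct^{-\frac{1+\alpha}2}+C\int_0^t(t-s)^{-\frac{1+\alpha}2-\frac3{2p}}|f(s)|_p\,ds .
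\]
This function is in $L^1(0,T^*)$, since $\alpha<1-\frac3p$. Altogether,
\begin{align*}
|\nabla v(t)|_\infty&\le k_0(t)+C\ln Z(t)+C\int_0^t(t-s)^{-\frac12}|\nabla v(s)|_\infty\,ds,\\
[\nabla v(t)]_{C^\alpha}&\le k_0(t)+CZ(t)+C\int_0^t(t-s)^{-\frac{1+\alpha}2}|\nabla v(s)|_\infty\,ds .
\end{align*}
We apply (T4) to the first line, use that $Z$ is non-decreasing, and insert the result in the second line.
\end{proof}

\section{The H\"older estimate for the relative chemical potentials}\label{potentials}

It is essential that the following bound is linear in $[\varrho]_{\alpha,t}$. The proof adapts the scaling method of Simon \cite{Si}.

\begin{prop}\label{qprop}
Assume (A) and (B), and assume either (C) or $N=2$. Then
\[
[q]_{\alpha,t}\le C(1+[\varrho]_{\alpha,t})\qquad\text{for all }t<T^*.
\]
\end{prop}
\begin{proof}
\emph{Step 1: Rescaling.} Suppose that $K_n:=[q]_{\alpha,t_n}\ge n(1+[\varrho]_{\alpha,t_n})$ for some $t_n<T^*$. Choose $z_n=(x_n,s_n)$ and $z_n'=(x_n',s_n')$ in $\overline{Q_{t_n}}$, with $s_n'\le s_n$ and at parabolic distance $\ell_n>0$, such that
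\[
a_n:=|q(z_n)-q(z_n')|\ge\tfrac12K_n\ell_n^\alpha .
\]
Since $q$ is bounded and $K_n\to\infty$, we have $\ell_n\to0$ and $s_n\to T^*$. Since $\alpha<1-\frac2p$,
\begin{equation}\label{small}
\ell_n^{1-\frac2p}/a_n\to0 .
\end{equation}
Let $\Omega_n=(\Omega-x_n)/\ell_n$. For $y\in\overline{\Omega_n}$ and $-s_n/\ell_n^2\le\tau\le0$ put
\[
u_n(y,\tau)=\big(q(x_n+\ell_ny,s_n+\ell_n^2\tau)-q(z_n)\big)/a_n .
\]
Define $\sigma_n$ and $w_n$ in the same way from $\varrho$ and $R(\varrho,q)$. The H\"older seminorms of $u_n$ and $\sigma_n$ are at most $2$ and $2/n$. Moreover $u_n(0,0)=0$, and $|u_n|=1$ at a point at distance $1$ from the origin.

We extend $u_n$ to $\R^3\times]-\infty,0]$ with bounded H\"older seminorm and pass to a subsequence. Then $\Omega_n$ converges to a set $D$, which is $\R^3$ or a half-space. Further $a_n\to a\ge0$, $(\varrho,q)(z_n)\to(\bar\varrho,\bar q)$, and $u_n\to u$ locally uniformly. The limit is H\"older continuous and \emph{not constant} on $\overline D\times]-\infty,0]$. Because $\sigma_n\to0$, the $w_n$ converge locally uniformly to
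\[
w=\frac{R(\bar\varrho,\bar q+au)-R(\bar\varrho,\bar q)}a\quad\text{if }a>0,\qquad w=R_q(\bar\varrho,\bar q)u\quad\text{if }a=0 .
\]

\emph{Step 2: A gradient bound.} Fix $\Lambda\ge1$, on which the constants may now depend, and write $\ell=\ell_n$. Let $\chi$ be a cut-off function which equals $1$ on $B_{\Lambda\ell}(x_n)\times[s_n-\Lambda^2\ell^2,s_n]$, is supported in the corresponding cylinder with $2\Lambda$ in place of $\Lambda$, and satisfies $\ell|\nabla\chi|+\ell^2|\partial_t\chi|\le C$. Integrals are taken over $Q_{s_n}$.

The velocity is bounded by Proposition \ref{vprop}. Testing \eqref{eqv} with $\chi^2v$ gives $\int\chi^2|\nabla v|^2\le C\ell^3$, and hence $\int\chi^2|\divv v|\le C\ell^4$.

Let $H=h(\rho)-h(\rho(z_n))-\mu(z_n)\cdot(\rho-\rho(z_n))$. Multiplying \eqref{mass} by $\mu-\mu(z_n)$, we find
\[
\partial_tH+\divv(Hv)+(P-P(z_n))\divv v=(q-q(z_n))\cdot\big(\divv(\tM(\nabla q-\tilde b))+\tilde r\big).
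\]
On the support of $\chi$ we have $|q-q(z_n)|+|P-P(z_n)|\le Ca_n$ and $0\le H\le Ca_n^2$. We test with $\chi^2$ and use $\tilde b\in L^p(0,T;L^\infty)$ and \eqref{small}:
\[
\int\chi^2|\nabla q|^2\le C\big(a_n^2\ell^3+a_n\ell^4+\ell^{5-\frac4p}\big)\le Ca_n^2\ell^3 .
\]
Thus $\nabla u_n$ is bounded in $L^2((\Omega_n\cap B_\Lambda)\times]-\Lambda^2,0[)$.

\emph{Step 3: The limit equation.} We rescale the weak form of \eqref{eqq} with a test function $\phi\in C_c^\infty(\R^3\times]-\infty,0[)$, which need not vanish on $\partial\Omega_n$. The terms with $v$, $\tilde b$ and $\tilde r$ are $O(\ell_n^{1-2/p}/a_n)$, and tend to zero. Therefore
\begin{equation}\label{limit}
\partial_\tau w=\divv\big(\tM(\bar\varrho,\bar q+au)\nabla u\big)
\end{equation}
holds weakly in $D\times]-\infty,0[$, with zero flux on $\partial D$. By even reflection, it holds in $\R^3\times]-\infty,0[$.

\emph{Step 4: The limit is constant.} If $a=0$, the system has constant coefficients, and $R_q^{-1}\tM$ is diagonalisable with positive eigenvalues. So \eqref{limit} splits into heat equations. Their ancient solutions with growth of order $\alpha<1$ are constant.

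Let $a>0$, so that $u$ and $w$ are bounded. If (C) holds, we use it with radius $\Lambda\ell_n$ for arbitrary $\Lambda$, and see that $u$ does not depend on $y$. By \eqref{limit}, $w$ is then constant. If $N=2$, then \eqref{limit} is the scalar equation $\partial_\tau w=\divv(c\nabla w)$, where $c=\tM/R_q$ lies between positive constants. The De Giorgi--Nash H\"older estimate on arbitrarily large cylinders shows that $w$ is constant. In both cases $u$ is constant, because $R(\bar\varrho,\cdot)$ is injective. This contradicts Step 1.
\end{proof}

\section{Proof of the theorem on continuation}\label{proofmain}

If the solution can be continued, then $\rho$, $q$ and $v$ are continuous on $\overline{Q_{T^*}}$, and (A)--(C) hold. By Lemma \ref{visc}, it remains to derive \eqref{old} under the assumptions of Proposition \ref{qprop}.

\emph{Step 1: H\"older continuity.} We differentiate the $\alpha$-H\"older quotient of $\ln\varrho$ along two trajectories of $v$. With (T5) and (A), this gives
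\[
[\varrho(t)]_{C^\alpha}\le C+C\int_0^t\big([\nabla v]_{C^\alpha}+|\nabla v|_\infty[\varrho]_{C^\alpha}\big)\,ds .
\]
To obtain regularity in time, let $\ell=|s-s'|^{1/2}$ be small. Choose $0\le\phi\in C_c^\infty(\Omega_\ell(x))$ with $\int\phi=1$ and $|\nabla\phi|_1\le C/\ell$. As $\varrho v$ is bounded, \eqref{eqrho} implies $|\int(\varrho(s)-\varrho(s'))\phi|\le C\ell$. Hence $[\varrho]_{\alpha,t}\le C(1+\sup_{s\le t}[\varrho(s)]_{C^\alpha})$. Propositions \ref{vprop} and \ref{qprop} now yield
\[
Z(t)\le C+C\int_0^t(1+k(s))\,Z(s)\ln Z(s)\,ds .
\]
So $Z$ is bounded on $[0,T^*[$. Consequently $\varrho$ and $q$ are H\"older continuous on $\overline{Q_{T^*}}$, the velocity is bounded, and $\nabla v\in L^1(0,T^*;C^\alpha)$. Only the term $\nabla q$ in \eqref{old} is left.

\emph{Step 2: The gradient of $q$ in $L^p$.} The field $u=R(\varrho,q)$ solves, with zero total flux,
\[
\partial_tu=\divv(B\nabla u+G)+\tilde r,\qquad B=\tM R_q^{-1},\qquad G=-BR_\varrho\nabla\varrho-\tM\tilde b-u\otimes v .
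\]
Let $\delta>0$. For $t_0$ close to $T^*$, there are a partition of unity $\{\chi_i\}$ on $\overline\Omega$ and values $B_i$ of $B$ with $|B-B_i|\le\delta$ on $\operatorname{supp}\chi_i\times[t_0,T^*]$. The partition can be chosen independent of $t_0$, and with overlap independent of $\delta$. Again with zero total flux,
\begin{align*}
\partial_t(\chi_iu)={}&\divv\big(B_i\nabla(\chi_iu)+\chi_i(B-B_i)\nabla u+\chi_iG-B_iu\otimes\nabla\chi_i\big)\\
&-(B\nabla u+G)\nabla\chi_i+\chi_i\tilde r .
\end{align*}
The $B_i$ are diagonalised by matrices with uniformly bounded condition numbers, so (T3) applies uniformly. Summing $p$-th powers, we obtain on $\Omega\times]t_0,t[$
\[
\|\nabla u\|_{L^p}\le\big(C\delta+C_\delta(T^*-t_0)^{\frac12}\big)\|\nabla u\|_{L^p}+C_{\delta,t_0}(1+\|\nabla\varrho\|_{L^p}).
\]
We choose first $\delta$ and then $T^*-t_0$ small. It follows that $\|\nabla q\|_{L^p(Q_t)}\le C(1+\|\nabla\varrho\|_{L^p(Q_t)})$ for all $t<T^*$.

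\emph{Step 3: Density and velocity.} Apply (T2) to $\varrho\,\partial_tv-Lv=f-\nabla P-\varrho v\cdot\nabla v$, and absorb the convective term by interpolation, using that $v$ is bounded. By Step 2,
\[
\|v\|_{W^{2,1}_p(Q_t)}\le C(1+\|\nabla\varrho\|_{L^p(Q_t)}).
\]
With (T5), this gives $|\nabla\varrho(t)|_p^p\le C+C\int_0^t|\nabla\varrho|_p^p\,ds$. Hence $\nabla\varrho\in L^\infty(0,T^*;L^p)$ and $v\in W^{2,1}_p(Q_{T^*})$.

\emph{Step 4: Maximal regularity of $q$.} By \eqref{eqq} and \eqref{eqrho}, $R_q\partial_tq-\tM\Delta q=g$, where
\[
|g|\le C\big(1+|\nabla v|+|\nabla\tilde b|+|\nabla q|+(|\nabla\varrho|+|\nabla q|)(|\nabla q|+|\tilde b|)\big).
\]
Let $X=\|q\|_{W^{2,1}_p(Q_t)}$, with $t\ge T^*/2$. The embeddings $W^{2,p}\subset W^{1,\infty}$ and $W^{2-2/p}_p\subset W^{1,p}$ are compact, and $q$ is bounded. So, for every $\epsilon>0$,
\[
\|\nabla q\|_{L^p(0,t;L^\infty)}+\|\nabla q\|_{L^\infty(0,t;L^p)}\le\epsilon X+C_\epsilon .
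\]
For the quadratic term, we apply $|\nabla\phi|_{2p}^2\le C|\phi|_\infty\|\phi\|_{W^{2,p}}$ to $\phi=q-q_\ell$, where $q_\ell$ mollifies a H\"older extension of $q(s)$. Since $|\phi|_\infty\le C\ell^\alpha$, we get $|\nabla q|_{2p}^2\le\epsilon\|q\|_{W^{2,p}}+C_\epsilon$. Therefore $\|g\|_{L^p(Q_t)}\le C\epsilon X+C_\epsilon$, and (T2) bounds $X$ independently of $t$. In particular $\nabla q\in L^p(0,T^*;L^\infty)$. This proves \eqref{old}, and with it Theorem \ref{MAIN}. \qed

\section{A spiralling solution in the whole space}\label{profile}

From now on the singular point is $(x,t)=(0,0)$. For $x\in\R^d$, $d\in\{2,3\}$, and $t<0$ we put
\[
\cR=|x|^2+|t|,\qquad\theta=|t|/\cR\in\,]0,1].
\]
The use of self-similar solutions which rotate in the target is taken from Mooney \cite{Mo2}. The idea of expressing the coefficients as functions of the solution goes back to Giusti and Miranda; see \cite{Mo1}. What we need in addition is a radial profile whose modulus is strictly monotone.

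Given $\omega>0$ and a complex polynomial $\zeta(\theta)$, define $\varphi=1+\omega\zeta$ and
\[
V=d\,\varphi+2(1-\theta)(i\omega\varphi-\theta\varphi'),\qquad F=-i\omega\varphi-(1-\theta)\varphi',\qquad G=2(i\omega V-\theta V').
\]
We have $\partial_t\theta=-(1-\theta)/\cR$ and $\nabla\theta=-2\theta x/\cR$. Hence $U:=\divv(x\,\cR^{i\omega}\varphi(\theta))$ satisfies
\begin{equation}\label{U}
U=\cR^{i\omega}V(\theta),\qquad\nabla U=x\,\cR^{i\omega-1}G(\theta),\qquad\partial_tU=\divv\big(x\,\cR^{i\omega-1}F(\theta)\big).
\end{equation}

\begin{lemma}\label{proflemma}
Let $\zeta=K\theta+2i(\theta^2-\theta)$. If $K$ is large and $\omega=\omega(K)$ is small, then on $[0,1]$
\[
V\ne0,\qquad(|V|^2)'>0,\qquad\operatorname{Re}(\overline FG)>0 .
\]
\end{lemma}
\begin{proof}
We have $\zeta'=K+i(4\theta-2)$, and $V=d+\omega V_1+O(\omega^2)$ in $C^2[0,1]$, where
\[
V_1'=(d-2+4\theta)\zeta'-2i-8i\theta(1-\theta).
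\]
As $\omega\to0$, uniformly on $[0,1]$,
\[
F/\omega\to-i-(1-\theta)\zeta',\qquad G/(2\omega)\to d\,i-\theta V_1' .
\]
Consequently,
\[
\operatorname{Re}(\overline FG)/(2\omega^2)\to K^2\theta(1-\theta)(d-2+4\theta)+\pi(\theta),
\]
where $\pi(\theta)=(1-6\theta+4\theta^2)(d-\theta\operatorname{Im}V_1')$ does not depend on $K$. Since $\pi(0)=d$ and $\pi(1)=d+2$, the limit is positive on $[0,1]$ for large $K$. We fix such a $K$.

For $d=3$ we have $(|V|^2)'=6K\omega(1+4\theta)+O(\omega^2)>0$. For $d=2$, we have $V(0)=2+2i\omega$ and $V'(0)=2i\omega(\omega\zeta'(0)-1)$. This gives $(|V|^2)'(0)=8\omega^2(1+K\omega)>0$, while $(|V|^2)''=16K\omega+O(\omega^2)>0$.
\end{proof}

By the lemma, $(\theta,e^{i\phi})\mapsto e^{i\phi}V(\theta)$ is a diffeomorphism of $[0,1]\times S^1$ onto a closed annulus $\mathbb A\subset\mathbb C$. We define smooth fields on $\mathbb A$ by
\[
\mathbf F(e^{i\phi}V(\theta))=e^{i\phi}F(\theta),\qquad\mathbf G(e^{i\phi}V(\theta))=e^{i\phi}G(\theta).
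\]
Their Euclidean scalar product is positive, and \eqref{U} becomes
\begin{equation}\label{U2}
\nabla U=\cR^{-1}\mathbf G(U)\otimes x,\qquad\partial_tU=\divv\big(\cR^{-1}\mathbf F(U)\otimes x\big).
\end{equation}

\textbf{The Onsager matrix.} Let $\mathbb E=\{1^N\}^\perp$, with orthogonal projector $\mathcal P$. Since $N\ge3$, we can identify $\mathbb C$ isometrically with a plane in $\mathbb E$. Extend $\mathbf F$ and $\mathbf G$ smoothly, with values in $\mathbb E$, to a compact neighbourhood of $\mathbb A$ in $\mathbb E$ on which $\mathbf F\cdot\mathbf G>0$. Let $0\le\chi_0\le1$ be smooth, supported in the interior of this neighbourhood, and equal to $1$ on $\mathbb A$. For small $\varepsilon>0$ put
\begin{gather*}
D(u)=\mathcal P\diag(1^N+\varepsilon u)^{-1}\mathcal P,\qquad\mathbf G_\varepsilon=D\mathbf G,\\
\widehat M=\chi_0\Big(\frac{\mathbf F\otimes\mathbf F}{\mathbf F\cdot\mathbf G_\varepsilon}+\mathcal P-\frac{\mathbf G_\varepsilon\otimes\mathbf G_\varepsilon}{|\mathbf G_\varepsilon|^2}\Big)+(1-\chi_0)\mathcal P .
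\end{gather*}
The matrix $\widehat M(u)$ is smooth on $\mathbb E$, symmetric, and annihilates $1^N$. It is bounded and positive definite on $\mathbb E$, uniformly for small $\varepsilon$. On $\mathbb A$ we have $\widehat M\mathbf G_\varepsilon=\mathbf F$.

We fix $\varepsilon$ so small that, for $|u|\le1+\max|V|$, we have $\varepsilon|u|\le\frac12$ and $A(u):=\widehat M(u)D(u)$ satisfies $A\xi\cdot\xi\ge c|\xi|^2$ on $\mathbb E$. This is possible because $D=\mathcal P+O(\varepsilon)$. Finally we define
\[
M(\rho)=\widehat M(\mathcal P\rho/\varepsilon),
\]
which satisfies (b). For $h=\sum_i\rho_i\ln\rho_i$, the pressure is $P=\varrho$. Therefore $\rho=1^N+\varepsilon u$, $v=0$, with $u$ valued in $\mathbb E$, solves \eqref{mass} and \eqref{momentum} with $b=0$ and $r=0$ whenever
\begin{equation}\label{cross}
\partial_tu=\divv(A(u)\nabla u).
\end{equation}
By \eqref{U2}, $U$ solves \eqref{cross} in $\R^d\times]-\infty,0[$. Moreover,
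\begin{equation}\label{dss}
|\nabla^jU|\le C_j\cR^{-j/2},\qquad U(\Lambda x,\Lambda^2t)=U(x,t)\quad\text{for }\Lambda=e^{\pi/\omega}.
\end{equation}

\begin{rem}
Take $d=2$, $\mathbb E=\mathbb C$ and $\varepsilon=0$ in the definition of $A$. Then $U$ is a bounded solution of \eqref{cross} with two components in two space dimensions, which becomes discontinuous although $A$ is smooth, symmetric and uniformly positive definite. This case is listed as open in \cite[Section 5]{Mo2}.
\end{rem}

\section{Fixed point argument and proof of the theorem on blow-up}\label{fixed}

Let $d=3$, $x_0=0$ and $Q=\Omega\times]-1,0[$. Increasing $p$ only strengthens the claim, so we assume $p>5$. Choose $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on a ball $B_{2r_0}$, and put $u_0=\chi U$. The residual $g_0=\partial_tu_0-\divv(A(u_0)\nabla u_0)$ is bounded and vanishes for $|x|<2r_0$. The function $u=u_0+w$ solves \eqref{cross} if and only if
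\[
\mathcal Lw=\mathcal N(w)-g_0,
\]
where
\begin{align*}
\mathcal Lw&=\partial_tw-\divv\big(A(u_0)\nabla w+(A'(u_0)w)\nabla u_0\big),\\
\mathcal N(w)&=\divv\big((A(u_0+w)-A(u_0))\nabla w+(A(u_0+w)-A(u_0)-A'(u_0)w)\nabla u_0\big).
\end{align*}
We use the Banach spaces $X$ and $Y$ with norms
\[
\|w\|_X=\big\|\cR^{-3}\big(|\partial_tw|+|\nabla^2w|+\cR^{-\frac12}|\nabla w|+\cR^{-1}|w|\big)\big\|_{L^p(Q)},\qquad\|g\|_Y=\|\cR^{-6}g\|_{L^p(Q)} .
\]
The gap between the two weights leaves room for a loss in the linear estimate. Since $p>5$, the parabolic embedding on rescaled cylinders of radius comparable to $\cR^{1/2}$ gives
\begin{equation}\label{embed}
|w|+\cR^{\frac12}|\nabla w|\le C\cR^3\|w\|_X .
\end{equation}
If $|w|\le1$, then by \eqref{dss}
\[
|\mathcal N(w)|\le C\big(|w|+\cR^{\frac12}|\nabla w|\big)\big(|\nabla^2w|+\cR^{-\frac12}|\nabla w|+\cR^{-1}|w|\big).
\]
Differences are estimated in the same way. Thus, on a small ball of $X$,
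\begin{equation}\label{quad}
\|\mathcal N(w)-\mathcal N(\bar w)\|_Y\le C(\|w\|_X+\|\bar w\|_X)\|w-\bar w\|_X,\qquad\mathcal N(0)=0 .
\end{equation}

For $g\in Y$, let $w=\mathcal Sg$ solve $\mathcal Lw=g$ with $\partial_\nu w=0$ and $w(\cdot,-1)=0$. By (T2), it exists on every interval $[-1,t]$ with $t<0$. The proof of the next lemma uses the Lyapunov--Perron method.

\begin{lemma}\label{linear}
There is a closed subspace $Y_0\subset Y$ of finite codimension such that $\mathcal S:Y_0\to X$ is bounded.
\end{lemma}
\begin{proof}
Let $\|g\|_Y\le1$. Since $A$ is coercive and $|\nabla u_0|\le C\cR^{-1/2}$, testing with $\psi w$ for a smooth weight $\psi>0$ gives
\begin{equation}\label{energy}
\frac d{dt}\int\psi|w|^2+c\int\psi|\nabla w|^2\le\int\Big(\partial_t\psi+C_0\frac{|\nabla\psi|^2}\psi+C_0\frac\psi\cR\Big)|w|^2+\int\cR\psi|g|^2 ,
\end{equation}
where $c$ and $C_0$ do not depend on $\psi$. The same inequality holds in $\R^3$ for the operator $\mathcal L_U$ obtained by replacing $u_0$ with $U$. The choice $\psi=1$ yields the crude bound
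\begin{equation}\label{crude}
|w(t)|_2^2+\int_{-1}^t|\nabla w|_2^2\,ds\le C|t|^{-C_0}.
\end{equation}

\emph{Step 1: The period map.} Let $\gamma=\exp(-|x|^2/(8C_0|t|))$. Then
\[
\partial_t\gamma+C_0\frac{|\nabla\gamma|^2}\gamma=-\frac{|x|^2}{16C_0t^2}\,\gamma .
\]
Put $H=L^2(\R^3,\gamma(x,-1)\,dx)$ and $t_n=-\Lambda^{-2n}$. If $\mathcal L_Uz=0$ on $[t_0,t_1]$, we define $\Phi(z(\cdot,t_0))=z(\cdot/\Lambda,t_1)$. By \eqref{energy} with $\psi=\gamma$, this map extends from $L^2(\R^3)$ to a bounded operator on $H$.

The operator $\Phi$ is compact. Indeed, for initial values bounded in $H$, \eqref{energy} bounds $\nabla z$ and $|x|z$ in $L^2(\gamma\,dx\,dt)$, and the equation bounds $\partial_tz$ in $L^2(H^{-1}_{\rm loc})$. By the Aubin--Lions lemma, a subsequence converges in $L^2(\gamma\,dx\,dt)$. A further subsequence converges in $L^2(\gamma\,dx)$ at some time, and hence at $t_1$ by \eqref{energy}.

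We can therefore choose $\beta\in\,]5,\frac{11}2[$ such that $\Phi$ has no spectrum on the circle of radius $\varsigma=\Lambda^{-2\beta}$. The spectral projection $\Pi$ for the exterior of this circle has finite rank. For some $\varsigma_1<\varsigma<\varsigma_2$,
\begin{equation}\label{dich}
\|\Phi^n(1-\Pi)\|\le C\varsigma_1^n,\qquad\|\Phi^{-n}\Pi\|\le C\varsigma_2^{-n},\qquad n\ge0 .
\end{equation}

\emph{Step 2: Decay in the core.} Let $\chi_1\in C_c^\infty(B_{2r_0})$ equal $1$ on $B_{r_0}$. Then $\mathcal L_U(\chi_1w)=\tilde g$, where $\tilde g-\chi_1g$ is supported in $r_0\le|x|\le2r_0$ and is bounded by $C(|w|+|\nabla w|)$. We have $\gamma\cR^{13}\le C|t|^{13}$, and $\gamma\le e^{-c/|t|}$ for $|x|\ge r_0$. Together with \eqref{crude}, this gives
\[
\int_{t_n}^{t_{n+1}}\!\!\int\cR\gamma|\tilde g|^2\le C|t_n|^{13}.
\]
Set $W_n(y)=(\chi_1w)(\Lambda^{-n}y,t_n)$. By \eqref{dss} and \eqref{energy},
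\[
W_0=0,\qquad W_{n+1}=\Phi W_n+G_n,\qquad\|G_n\|_H\le C|t_n|^{\frac{23}4}\le C\varsigma^n,
\]
where $G_n$ depends linearly on $g$. We define
\[
Y_0=\Big\{g\in Y:\ \sum_{n\ge0}\Phi^{-n-1}\Pi G_n=0\Big\}.
\]
This is the kernel of a bounded operator of finite rank. For $g\in Y_0$,
\[
W_n=\sum_{j<n}\Phi^{n-1-j}(1-\Pi)G_j-\sum_{j\ge n}\Phi^{n-1-j}\Pi G_j ,
\]
and \eqref{dich} implies $\|W_n\|_H\le C\varsigma^n=C|t_n|^\beta$. Using \eqref{energy} once more between $t_n$ and $t_{n+1}$, we get $\int\gamma|\chi_1w(t)|^2\le C|t|^{2\beta+3/2}$. With \eqref{crude}, it follows for every $K$ that
\begin{equation}\label{core}
\int_{\Omega\cap\{|x|^2\le K|t|\}}|w(t)|^2\le C_K|t|^{\frac{23}2},\qquad-1<t<0 .
\end{equation}

\emph{Step 3: Decay outside the core.} Take $\psi=\cR^{-11}e^{K\theta}$. Then
\[
\partial_t\psi=\big(11-K(1-\theta)\big)\psi/\cR,\qquad|\nabla\psi|^2/\psi\le4(11+K\theta)^2\psi/\cR .
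\]
For large $K$, the bracket in \eqref{energy} is at most $-\psi/\cR$ on the set $\theta\le1/K$. On the complement, $|x|^2\le K|t|$, so \eqref{core} applies. Hence
\[
\frac d{dt}\int\psi|w|^2+\int\frac\psi\cR|w|^2\le C|t|^{-\frac12}+C\int\cR^{-12}|g|^2 ,
\]
and therefore $\|\cR^{-6}w\|_{L^2(Q)}\le C$.

\emph{Step 4: Derivatives.} For dyadic $\ell$, let $D_\ell=Q\cap\{\ell^2/4<\cR\le\ell^2\}$, and let $D_\ell'$ be its union with the two adjacent shells. By \eqref{dss}, the rescaled coefficients of $\mathcal L$ on $D_\ell'$ are uniformly smooth. The lateral and initial boundaries of $Q$ meet only finitely many shells. The local estimate in (T2) gives
\begin{align*}
\big\||\partial_tw|+|\nabla^2w|+\ell^{-1}|\nabla w|+\ell^{-2}|w|\big\|_{L^p(D_\ell)}&\le C\big(\|g\|_{L^p(D_\ell')}+\ell^{-\frac92+\frac5p}\|w\|_{L^2(D_\ell')}\big)\\
&\le C\ell^{\frac{15}2}.
\end{align*}
Multiplying by $\ell^{-6}$ and summing, we obtain $\|w\|_X\le C$.
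\end{proof}

\begin{proof}[Proof of Theorem \ref{BLOW}]
The functions which vanish for $t$ near $0$ form a dense subspace of $Y$, so they span the finite-dimensional quotient $Y/Y_0$. Hence $Y=Y_0\oplus Y_1$, where $Y_1$ has finite dimension and all its elements vanish for $t>-\delta_0$, for some $\delta_0>0$. Let $\pi_0$ be the bounded projection onto $Y_0$ along $Y_1$. Then $\pi_0g=g$ for $t>-\delta_0$.

For $0<\delta<\delta_0$ we have $\|1_{\{t>-\delta\}}g_0\|_Y\le C\delta^{1/p}$. By Lemma \ref{linear} and \eqref{quad}, the map
\[
w\mapsto\mathcal S\pi_0\big(\mathcal N(w)-1_{\{t>-\delta\}}g_0\big)
\]
is a contraction of a small ball of $X$ into itself if $\delta$ is small. By \eqref{embed}, we can choose the ball so that $|w|\le1$ on it. Let $w$ be the fixed point. Then $u=u_0+w$ solves \eqref{cross} in $\Omega\times]-\delta,0[$ with $\partial_\nu u=0$, and $u\in W^{2,1}_p(\Omega\times]-\delta,t[)$ for all $t<0$. By \eqref{dss} and \eqref{embed},
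\[
|\nabla u|\le C\cR^{-\frac12},\qquad u(0,t)=|t|^{i\omega}V(1)+O(|t|^3).
\]
Since $V(1)\ne0$, $u(0,t)$ has no limit as $t\nearrow0$.

After a shift in time, $\rho=1^N+\varepsilon u$ and $v=0$ form the required solution, with $T^*=\delta$. Its initial values satisfy (f) by the trace theorem for $W^{2,1}_p$. If $\partial\Omega$ is smooth, then $u$ is smooth for $-\delta<t<0$ by parabolic regularity, and we start at $t=-\delta/2$ instead.
\end{proof}

\end{document}
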